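\documentclass{article}

\usepackage{times}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{bm}
\usepackage{natbib}
\usepackage[total={6in, 8in}]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\real}{\mathbb{R}}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\intr}{int}
\DeclareMathOperator{\content}{content}

\title{Sink equilibria and replicator attractors: two short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent Biggar and Papadimitriou proved that the sink equilibria of a game need not correspond one-to-one with the attractors of the replicator dynamic, and that in a two-player game the content of every \emph{pseudoconvex} sink equilibrium is an attractor. We give short, self-contained proofs of both results. For the first, one explicit $4\times4$ game suffices: we choose its payoffs so that the connections that are hard to construct become line segments of fixed points. For the second, we cancel terms one player at a time and apply one inequality for product distributions. This shows that the probability $g$ of playing outside the sink equilibrium satisfies $\dot g\le -c\,g^{3/2}$ when it is small. The proof allows equality in the definition of pseudoconvexity, as Shapley's game requires, and there the exponent $3/2$ is best possible.
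\end{abstract}

\section{Introduction}\label{sec:intro}

How much of the long-run behavior of learning can be read from the players' preferences? \citet{PP19} proposed that the attractors of the \emph{replicator dynamic} \citep{TJ78} should be described by the \emph{sink equilibria} of the game, the sink components of its graph of profitable deviations. \citet{BS23} proved that each attractor contains a sink equilibrium, and put the proposal into two precise forms.

\begin{conj}\label{conj:weak}
Every sink equilibrium lies in an attractor, and every attractor contains just one sink equilibrium.
\end{conj}

\begin{conj}\label{conj:strong}
A set is an attractor if and only if it is the content of a sink equilibrium.
\end{conj}

\noindent The \emph{content} of a set of pure profiles consists of the mixed profiles supported on that set.

\citet{BP26a} refuted both conjectures. They also proved a positive theorem: with two players, a condition on $2\times2$ subgames, called \emph{pseudoconvexity}, makes the content of a sink equilibrium an attractor. Their two-player counterexample rests on a topological construction of orbits in a $2\times3$ game, together with a theorem relating time averages of the replicator to the best-response dynamic. Their proof of the positive theorem regroups a double sum by $2\times2$ subgames, evaluates four kinds of groups, and ends with a count of the profiles that contribute positive terms.

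\subsection*{Our contributions}

In Section~\ref{sec:counter} we refute both conjectures, for every number $N\ge2$ of players, starting from a single payoff table. Checking it takes two linear calculations and the replicator equations of two $2\times2$ subgames.

In Section~\ref{sec:stable} we prove the pseudoconvexity theorem \citep[Theorem~3.6]{BP26a}. Let $g$ be the probability of playing outside the sink equilibrium. The proof has two steps. First, exchanging two strategies of \emph{one} player cancels the troublesome terms of $\dot g$. Apart from an $O(g^2)$ error, every term that survives is visibly nonpositive, so nothing has to be regrouped. Second, opposite corners of a rectangle have equal products under a product distribution, and this exhibits a \emph{single} negative term of size at least a constant times $g^{3/2}$. That term outweighs the error, so nothing has to be counted.

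The same argument covers equality in the pseudoconvexity condition, where the linear estimate that closes the original proof is not available (Section~\ref{sec:understanding}). We also prove that the content is \emph{minimal} among attracting sets, as the definition of an attractor demands.

\subsection*{Related work}

Sink equilibria were introduced by \citet{GMV05}. The stability of subgames closed under better replies is due to \citet{RW95}. The use of the mass on a sink equilibrium as a Lyapunov function, with cancellation of antisymmetric terms, comes from the work of \citet{BS24} on zero-sum games. \citet{BP26a} carried this function over to pseudoconvex games and observed that the harmful terms are quadratic in $g$. We keep both ideas and replace the estimates. Our counterexample also follows their route from one sink equilibrium to the other. The idea of a continuum of fixed points is present in their paper too, as the nongeneric case that their $2\times3$ lemma sets aside.

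Two later papers give other sufficient conditions for stability. \citet{BP26b} show that every sink equilibrium that is a cycle is an attractor. \citet{ALM26} prove stability of contents, for any number of players, under a payoff condition called resilience to aggregate deviations, and give a three-player game in which a set closed under better replies has unstable content. These hypotheses differ from pseudoconvexity, and we use no result from either paper. The only earlier proof of the pseudoconvexity theorem known to us is the original one.

\subsection*{Preliminaries}

A game has $N$ players with finite strategy sets and utilities $u=(u_1,\dots,u_N)$, extended to mixed profiles by expectation. We write $Z$ for the set of pure profiles and $X$ for the set of mixed profiles, a product of simplices with vertex set $Z$. Each \emph{subgame}, obtained by restricting the strategy sets, determines a \emph{face} of $X$. For $H\subseteq Z$, the set $\content(H)$ is the union of the faces whose vertices all lie in $H$.

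Two pure profiles are \emph{comparable} if exactly one player's strategy differs between them. The \emph{preference graph} has an arc $p\to q$ when $p$ and $q$ are comparable and that player weakly prefers $q$. A \emph{sink equilibrium} is a strongly connected component that no arc leaves. Thus a player who deviates out of a sink equilibrium loses a strictly positive amount.

The replicator dynamic is
\[
\dot x^m_s=x^m_s\bigl(u_m(s;x^{-m})-u_m(x)\bigr),
\]
where $x^m_s$ is the probability that player $m$ uses strategy $s$. Its flow $\phi^t$ preserves each face and its relative interior. Reversing time gives the replicator dynamic of $-u$. A point is fixed when, for each player, all strategies in use earn the same payoff.

A \emph{trapping region} is a compact set $V\subseteq X$ with $\phi^t(V)\subseteq\intr V$ for all $t>0$, the interior being taken in $X$. An \emph{attracting set} is a set $K=\bigcap_{t\ge0}\phi^t(V)$ with $V$ a nonempty trapping region. An \emph{attractor} is a minimal attracting set. These are the usual notions: the attracting sets are exactly the nonempty compact invariant sets that attract a neighborhood uniformly \citep[Chapter~II]{Con78}, which is the sense used by \citet{BS24} and in Section~4 of \citet{BP26a}. Directly from the definition, $K\subseteq\intr V$, and $K$ contains every invariant subset of $V$.

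\begin{lem}\label{lem:spread}
Let $K$ be an attracting set.
\begin{enumerate}
\item[(a)] If points arbitrarily close to some $v\in K$ have orbits converging to $w$, then $w\in K$.
\item[(b)] A connected set of fixed points that meets $K$ is contained in $K$.
\item[(c)] If $p\in K$ and $p\to q$ is an arc, then $q\in K$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $V$ be a trapping region for $K$. In (a), one of the orbits starts in $V$, so the fixed point $w$ lies in $V$ and hence in $K$. For (b), a fixed point lies in $K$ exactly when it lies in $V$, and exactly when it lies in $\intr V$. So $K$ meets the connected set in a relatively closed and open subset. For (c), on the edge from $p$ to $q$ the weight $\sigma$ of $q$ obeys $\dot\sigma=\lambda\sigma(1-\sigma)$ with $\lambda\ge0$. Use (a) if $\lambda>0$ and (b) if $\lambda=0$.
\end{proof}

\begin{lem}[\citealp{BS23}]\label{lem:lower}
Every attracting set contains the content of a sink equilibrium.
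\end{lem}

This known fact is used only to show minimality or uniqueness of attractors. We prove it in the appendix.

\section{One game refutes both conjectures}\label{sec:counter}

\begin{thm}\label{thm:counter}
For every $N\ge2$ there is an $N$-player game with two sink equilibria and only one attractor. Hence Conjectures~\ref{conj:weak} and~\ref{conj:strong} are false.
\end{thm}

\begin{figure}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
$\begin{array}{c|cccc}
 & 1 & 2 & 3 & 4\\ \hline
1 & \bm{(2,2)} & \bm{(2,4)} & (0,0) & (0,1)\\
2 & \bm{(4,2)} & (0,0) & \bm{(2,4)} & (1,1)\\
3 & \bm{(1,3)} & \bm{(3,2)} & \bm{(3,1)} & (2,0)\\
4 & (0,1) & (1,4) & (1,0) & \underline{(3,5)}
\end{array}$
\caption{A game with two sink equilibria, shown in bold and underlined. The row player's payoff is listed first. The underlined profile is the only attractor.}
\label{fig:game}
\end{figure}

\begin{proof}
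Take the game of Figure~\ref{fig:game}, and write $ij$ for the profile in row $i$ and column $j$. The set $H$ of bold profiles is the union of the two cycles
\[
11\to12\to32\to31\to11,\qquad 11\to21\to23\to33\to31\to11,
\]
and the table shows that every deviation out of $H$ is a strict loss. The profile $44$ is a strict Nash equilibrium. Every remaining profile has an arc to $H$ or to $44$. So the sink equilibria are $H$ and $\{44\}$.

We claim that an attracting set $K$ containing $11$ also contains $44$. Write $x$ and $y$ for the mixed strategies of the row and column players.
\begin{enumerate}
\item In the subgame $\{1,2\}\times\{1,2\}$, with $\sigma=x_2$ and $\tau=y_2$, the dynamic is
\[
\dot\sigma=2\sigma(1-\sigma)(1-2\tau),\qquad \dot\tau=2\tau(1-\tau)(1-2\sigma).
\]
Orbits with $0<\sigma=\tau<\half$ converge to $\sigma=\tau=\half$. By Lemma~\ref{lem:spread}(a), $K$ contains the point $x=y=(\half,\half,0,0)$.

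\item That point is one end of the segment
\[
x=(\half,\half,0,0),\qquad y=(\half-\sigma,\half,\sigma,0),\qquad 0\le\sigma\le\half .
\]
Here rows $1,2$ both earn $2-2\sigma$ and columns $1,2,3$ all earn $2$. The segment consists of fixed points, so it lies in $K$ by Lemma~\ref{lem:spread}(b).

\item Its other end begins the segment
\[
x=(\half-\sigma,\half,0,\sigma),\qquad y=(0,\half,\half,0),\qquad 0\le\sigma\le\half .
\]
Here rows $1,2,4$ all earn $1$ and columns $2,3$ both earn $2$. So this segment also lies in $K$.

\item We have reached the center of the subgame $\{2,4\}\times\{2,3\}$. With $\sigma=x_4$ and $\tau=y_2$, its dynamic is
\[
\dot\sigma=\sigma(1-\sigma)(2\tau-1),\qquad \dot\tau=4\tau(1-\tau)(2\sigma-1).
\]
If $\sigma,\tau>\half$, both increase to $1$. Hence $42\in K$ by Lemma~\ref{lem:spread}(a), and the arc $42\to44$ gives $44\in K$.
\end{enumerate}

By Lemma~\ref{lem:lower} and the claim, every attracting set contains $44$. The set $\{44\}$ is itself attracting, because near a strict Nash equilibrium the probabilities of all other strategies decay exponentially. It is therefore the only attractor, and $H$ lies in no attractor.

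For $N>2$, add players who each have a strictly dominant strategy and who do not affect the first two players' payoffs. The sink equilibria are the copies of $H$ and $\{44\}$ in the face where those strategies are played. That face carries the flow just described, so the same argument applies.
\end{proof}

\section{Pseudoconvexity yields an attractor}\label{sec:stable}

From now on there are two players, with payoff matrices $A,B$ and mixed strategies $x,y$. We fix a sink equilibrium $H$. The \emph{corners} of two profiles $p=(i,j)$ and $q=(k,l)$ are $(i,l)$ and $(k,j)$. Each corner is equal or comparable to $p$, and also to $q$. If $p$ and $q$ are comparable, the corners are $p$ and $q$ themselves.

\subsection{The condition and its equality case}\label{sec:understanding}

\begin{defn}[\citealp{BP26a}]\label{def:pseudo}
A \emph{cavity} of $H$ is a $2\times2$ subgame with exactly one profile outside $H$. We call $H$ \emph{pseudoconvex} if, in every cavity, with $(i,j)$ the profile outside $H$ and $(k,l)$ the opposite profile,
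\begin{equation}\label{eq:pseudo}
(A_{il}-A_{kl})+(B_{kj}-B_{kl})\le0 .
\end{equation}
\end{defn}

The two summands are the players' gains from moving from $(k,l)$ to the two corners. Biggar and Papadimitriou display \eqref{eq:pseudo} with a strict inequality, but allow equality in their discussion and applications. We allow equality, which covers both readings.

Our Lyapunov function is the mass outside $H$:
\[
g=\sum_{p\notin H}z_p,\qquad\text{where } z_{(i,j)}=x_iy_j .
\]
It vanishes exactly on $\content(H)$. To see what decay can be expected, consider the game of \citet{Sha64},
\[
A=\begin{pmatrix}0&2&1\\1&0&2\\2&1&0\end{pmatrix},\qquad B=A^{\mathsf T}.
\]
Here $H$ consists of the six off-diagonal profiles, and \eqref{eq:pseudo} holds with equality in every cavity. At $x=(\sigma,1-\sigma,0)$, $y=(\sigma,0,1-\sigma)$ we have $\dot x_1=-\sigma(1-\sigma)$ and $\dot y_1=\sigma(1-\sigma)(1-3\sigma)$, so
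\[
g=\sigma^2,\qquad \dot g=-3\sigma^3(1-\sigma).
\]
Thus no bound $\dot g\le-c\,g^{\gamma}$ with $c>0$ and $\gamma<3/2$ holds near $\content(H)$. We now prove such a bound with $\gamma=3/2$ for every pseudoconvex $H$.

\subsection{Proof of stability}

Assume $H\ne Z$, and let $n=|Z|$. Call $(p,q)$ a \emph{boundary pair} if $p\notin H$ and $q\in H$ are comparable, and put
\[
D=\sum_{\text{boundary pairs }(p,q)}z_pz_q .
\]

\begin{lem}\label{lem:cancel}
If $H$ is pseudoconvex, there are constants $\delta,C>0$ such that $\dot g\le-\delta D+Cg^2$ on $X$.
\end{lem}
\begin{proof}
By the replicator equation and the product rule,
\[
\dot g=\sum_{(i,j)\notin H}\ \sum_{(k,l)\in Z}x_iy_jx_ky_l\,\bigl[(A_{il}-A_{kl})+(B_{kj}-B_{kl})\bigr].
\]
The $A$-terms with $(k,j)\notin H$ sum to zero, since exchanging $i$ and $k$ permutes them and reverses their signs. Exchanging $j$ and $l$ likewise removes the $B$-terms with $(i,l)\notin H$. Writing $p=(i,j)$ and $q=(k,l)$, we are left with
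\[
\dot g=\sum_{p\notin H}\sum_{q\in Z}z_pz_q\,G(p,q),\qquad
G(p,q)=\mathbf 1_{(k,j)\in H}\,(A_{il}-A_{kl})+\mathbf 1_{(i,l)\in H}\,(B_{kj}-B_{kl}).
\]
The terms with $q\notin H$ total at most $Cg^2$, where $C=\max|G|$.

Now let $q\in H$, and let $\delta>0$ be the least loss from a deviation out of $H$. If neither corner is in $H$, then $G=0$. If both are, the four profiles form a cavity, and $G\le0$ is \eqref{eq:pseudo}. If exactly one is, then $G$ is the gain from deviating from $q$ to the \emph{other} corner, which is outside $H$, so $G\le-\delta$. Every boundary pair is of this last kind.
\end{proof}

\begin{lem}\label{lem:corner}
If $0<g\le\half$, then $D\ge g^{3/2}/(2n^2)$.
\end{lem}
\begin{proof}
Choose $p\notin H$ with $z_p\ge g/n$, and $q\in H$ with $z_q\ge1/(2n)\ge g/n$. The masses of their corners have product $z_pz_q\ge g/(2n^2)$, so some corner $r$ has $z_r\ge\sqrt g/(2n)$. If $r\in H$ then $(p,r)$ is a boundary pair, and otherwise $(r,q)$ is. In either case $D\ge(g/n)\,z_r$.
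\end{proof}

\begin{thm}\label{thm:main}
In a two-player game, the content of every pseudoconvex sink equilibrium is an attractor of the replicator dynamic. If all sink equilibria are pseudoconvex, there are no other attractors.
\end{thm}
\begin{proof}
Let $H$ be pseudoconvex. If $H=Z$, then $\content(H)=X$ is attracting. Otherwise put $c=\delta/(4n^2)$ and $\varepsilon=\min\{\half,(c/C)^2\}$. By Lemmas~\ref{lem:cancel} and~\ref{lem:corner},
\[
\dot g\le-2c\,g^{3/2}+Cg^2\le-c\,g^{3/2}\qquad\text{whenever }0<g\le\varepsilon .
\]
The set $\{g=0\}=\content(H)$ is a union of faces, hence invariant. So $V=\{g\le\varepsilon\}$ is a trapping region, and integration gives $g\le4/(ct)^2$ on $\phi^t(V)$ for $t>0$. Therefore $\bigcap_{t\ge0}\phi^t(V)=\content(H)$, and this set is attracting.

By Lemma~\ref{lem:lower}, an attracting subset of $\content(H)$ contains the content of a sink equilibrium, which can only be $H$. This proves minimality. Finally, suppose all sink equilibria are pseudoconvex. Any attractor contains the content of one of them, and that content is attracting, so the two sets are equal.
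\end{proof}

\section{Conclusions and open problems}

Both the failure of the conjectures and their validity under pseudoconvexity can be checked by short direct calculations. The proofs suggest two questions.

\paragraph{Other Lyapunov functions.} Pseudoconvexity is exactly the condition under which $g$ decreases near $\content(H)$. Indeed, on the face of a cavity, at $x_i=y_j=\sigma$, we have $g=\sigma^2$ and $\dot g=\sigma^2(L+O(\sigma))$, where $L$ is the left side of \eqref{eq:pseudo}. If $L>0$, then $g$ increases at points arbitrarily close to $\content(H)$. Yet a cycle is an attractor whenever it is a sink equilibrium, whatever its weights \citep{BP26b}. Is there a modification of $g$ that gives an equally short proof for both classes?

\paragraph{Generic counterexamples.} The game in Figure~\ref{fig:game} has no ties between comparable profiles, but its segments of fixed points depend on exact indifferences among mixtures. This is enough to refute the conjectures. It does not replace the analysis of generic $2\times3$ games, or of local sources in general, given by \citet{BP26a}. Is there an equally elementary argument that applies to an open set of two-player games?

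\appendix

\section{Omitted proof}

The following argument is that of \citet{BS23,BS24}, restated for trapping regions. It rests on the conservation of volume \citep{EA83}.

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
(\emph{Claim:} in any game, a trapping region $V$ contains a vertex of every face that it meets.) Among the subfaces of the given face that meet $V$, take a minimal one $F$, of dimension $d$. Suppose $d\ge1$. By minimality, $W=V\cap F$ is a compact subset of the relative interior of $F$.

Fix a strategy $s_m$ available in $F$ for each player $m$. The coordinates $\log(x^m_s/x^m_{s_m})$, for the other strategies $s$ available in $F$, identify the relative interior with $\real^d$. The velocity of such a coordinate is $u_m(s;x^{-m})-u_m(s_m;x^{-m})$, which does not involve player $m$'s own coordinates. So the vector field has zero divergence, and by Liouville's theorem $\phi^1(W)$ has the same finite volume as $W$. But $\phi^1(W)$ is a nonempty compact subset of the interior $O$ of $W$ in $\real^d$. No nonempty open subset of $\real^d$ is compact, so $O\setminus\phi^1(W)$ is open and nonempty, and has positive volume. This contradiction shows that $d=0$ and proves the claim.

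Now let $K$ be an attracting set with trapping region $V$. By the claim, $V$ contains a pure profile, which is fixed and so lies in $K$. Following arcs with Lemma~\ref{lem:spread}(c), we find a sink equilibrium $H\subseteq K\subseteq\intr V$.

The compact set $V'=X\setminus\intr V$ is a trapping region for the game $-u$, because $\phi^{-t}(V')\subseteq X\setminus V\subseteq\intr V'$ for $t>0$. It contains no profile of $H$, so by the claim it meets no face whose vertices all lie in $H$. Hence $\content(H)\subseteq V$. Since $\content(H)$ is invariant, it lies in $K$.
\end{proof}

\end{document}
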